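\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\calU}{\mathcal U}
\newcommand{\ub}{\bar u}
\newcommand{\mb}{\bar\mu}
\newcommand{\Proof}{\noindent{\it Proof.} }
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}
\title{Finite-time collapse and loss of energy\\
in beams and plates vibrating on a rigid obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dynamic obstacle problem for an undamped Euler--Bernoulli beam or Kirchhoff plate is shown to have, for some data, no solution which conserves energy at every instant. An explicit self-similar blister shrinks to a point in finite time and takes its energy with it. A weak--strong uniqueness theorem, based on a relative energy corrected by a momentum term, forces every solution obeying the energy inequality to follow this collapse. The loss occurs without any load, and also for smooth data and a smooth load, with no impact at all. Further consequences are non-uniqueness under the local energy law, failure of strong convergence of the penalty method, and anomalous dissipation in the limit of vanishing structural damping.
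\end{abstract}

\noindent{\bf Keywords} Dynamic contact, Euler--Bernoulli beam, Kirchhoff plate, energy conservation, self-similar solutions, weak--strong uniqueness, anomalous dissipation.

\section{Introduction}

The non-penetration condition does not determine how a body rebounds from an obstacle, so that some impact law has to be added. For an elastic body without damping, the natural law is conservation of energy. In two classical situations this law is known to be consistent: (i) systems with finitely many degrees of freedom and a convex constraint, and (ii) strings. For structures governed by bending, weak solutions are comparatively easy to obtain, because the deflection is continuous. Their construction, however, gives only an energy inequality. We show here that this cannot be repaired.

The problem under consideration is to find the deflection $u$ and the contact force $\mu$ such that
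\begin{subequations}\label{IBVP}
\begin{align}
&\ddot u+\Delta^2u=f+\mu&&\text{in }(0,T_*)\times\Omega,\label{IBVP1}\\
&u\ge\varphi,\quad \mu\ge0,\quad (u-\varphi)\mu=0&&\text{in }(0,T_*)\times\Omega,\label{IBVP2}\\
&u|_{t=0}=u_0,\quad \dot u|_{t=0}=v_0&&\text{in }\Omega .
\end{align}
\end{subequations}
Here $\Omega\subset\R^d$ is a bounded Lipschitz domain, with $d=1$ for a beam and $d=2$ for a plate. Dots denote time derivatives, $f$ is a load, and the material constants are scaled to one. The boundary may be clamped, simply supported or free, or any combination of these. The obstacle is a fixed punch with a flat top: for some ball $B_R$ centred at the origin,
\begin{equation}\label{obstacle}
\varphi\in C(\overline\Omega),\qquad \varphi=0\ \text{ on }\overline B_R\subset\Omega,\qquad \varphi<0\ \text{ on }\overline\Omega\setminus\overline B_R .
\end{equation}
Formally, $\mu\dot u=0$ by \eqref{IBVP2}, and the test of \eqref{IBVP1} by $\dot u$ gives the energy balance. But $\mu$ is only a measure and $\dot u$ is only square integrable. It is not surprising that some weak solutions lose energy, e.g.\ by an inelastic impact. The question is whether there is always a solution which does not.

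In finite dimensions, energy-conserving solutions were constructed by Schatzman \cite{Sch78}. For a string above a flat obstacle, following Amerio and Prouse \cite{AP}, she proved existence and even uniqueness under the local energy law \cite{Sch80}; see also \cite{BS,FF}. For beams, weak solutions were obtained by Ahn and Stewart through time discretization \cite{AS05} and penalization \cite{AS07}, and by Dumont and Paoli through full discretization \cite{DP}. For plates we refer to Pozzolini, Renard and Sala\"un \cite{PRS13}. Ahn and Stewart \cite{AS05} raised the question whether the approximations converge strongly and whether the limit conserves energy, and they reported some numerical evidence that it does. Approximations conserving a discrete energy are studied in \cite{PS,PRS16}. For related hyperbolic obstacle problems, existence of an energy-preserving solution is recorded as open in \cite{BNO}.

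Our answer, for conservation at every instant, is negative. The mechanism is a blister: a region lifted from the obstacle, whose radius decreases like $\sqrt{T-t}$ and whose energy stays constant until it disappears at time $T$. We prove that every weak solution satisfying the energy inequality follows this motion (Theorem~\ref{thm-free}). The same happens for $C^\infty$ data and load, for a body starting at rest strictly above the obstacle (Theorem~\ref{thm-smooth}). In that case the contact set at time $T$ is a single point and the velocity has no jump there, so that no impact law can influence the outcome. What this does and does not imply for conservation at \emph{almost} every instant is explained in Remark~\ref{rem-ae}.

The paper is organized as follows. Section~\ref{sec-weak} fixes the notions of solution. The blisters are constructed in Section~\ref{sec-blister}. In Section~\ref{sec-unique} we prove weak--strong uniqueness and deduce the two non-existence theorems. Section~\ref{sec-approx} applies them to penalization and to vanishing damping.

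Several ingredients are classical. We use the factorization of $\partial_t^2+\Delta^2$ into two Schr\"odinger operators, and the separation of variables for the Schr\"odinger equation in a box of size $\sqrt t$, cf.\ \cite{BK}. Self-similar flexural waves without an obstacle are well known, cf.\ e.g.\ \cite{AN}. The relative-energy method goes back to Dafermos \cite{Daf} and DiPerna \cite{DiP}, and we combine it with a multiplier of Rellich--Morawetz type. As far as we know, the blister solutions of \eqref{IBVP}, the weak--strong uniqueness for moving contact, and the resulting non-existence are new.

\section{Weak solutions and their energetics}\label{sec-weak}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Omega)$. The boundary conditions are encoded in a closed space $V$ with $H_0^2(\Omega)\subset V\subset H^2(\Omega)$. The bending form is
\[
a(u,z)=\int_\Omega\nu\,\Delta u\,\Delta z+(1-\nu)\,\nabla^2u:\nabla^2z\dd x
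\]
with a Poisson ratio $0\le\nu\le\frac12$; for $d=1$ it is just $(u'',z'')$. The expression $a(z,z)+\|z\|^2$ is equivalent to $\|z\|_{H^2}^2$, and $a(u,z)=(\Delta u,\Delta z)$ if $z$ has compact support in $\Omega$. We put
\[
\calU:=L^\infty(0,T_*;V)\cap W^{1,\infty}(0,T_*;L^2(\Omega)).
\]
Functions in $\calU$ are weakly continuous with values in $V$. Since $d\le2$, the space $\calU$ is compactly embedded in $C([0,T_*]\times\overline\Omega)$, and by the Gagliardo--Nirenberg inequality
\begin{equation}\label{holder}
\|u(t)-u(t')\|_{C(\overline\Omega)}\le C|t-t'|^{1/2}\qquad\text{for }u\in\calU .
\end{equation}

For use in Section~\ref{sec-damp}, we allow a structural damping term $-2\kappa\Delta\dot u$ with $\kappa\ge0$ on the left-hand side of \eqref{IBVP1}. Problem \eqref{IBVP} is the case $\kappa=0$. The data are $f\in C([0,T_*];L^2(\Omega))$, $v_0\in L^2(\Omega)$, and $u_0\in V$ with $u_0\ge\varphi$. The energy and its initial value are
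\[
E(t)=\tfrac12\|\dot u(t)\|^2+\tfrac12a(u(t),u(t)),\qquad E_0=\tfrac12\|v_0\|^2+\tfrac12a(u_0,u_0).
\]

\begin{definition}[Weak solution.]\label{def-weak}
A function $u\in\calU$ with $\kappa\nabla\dot u$ square integrable is a weak solution if $u(0)=u_0$, $u\ge\varphi$, and there is a finite measure $\mu\ge0$ on $[0,T_*]\times\overline\Omega$, concentrated on $\{u=\varphi\}$, such that
\begin{equation}\label{weak}
\int_0^{T_*}a(u,z)+2\kappa(\nabla\dot u,\nabla z)-(\dot u,\dot z)-(f,z)\dd t=(v_0,z(0))+\int z\dd\mu
\end{equation}
for all $z\in\calU$ with $z(T_*)=0$. It is called admissible if, for a.a.\ $t$,
\begin{equation}\label{admissible}
E(t)+2\kappa\int_0^t\|\nabla\dot u\|^2\le E_0+\int_0^t(f,\dot u).
\end{equation}
\end{definition}

Cutting off in time, we get for each $z\in\calU$ and a.a.\ $t$ that
\begin{equation}\label{weak-t}
(\dot u(t),z(t))-(v_0,z(0))+\int_0^ta(u,z)+2\kappa(\nabla\dot u,\nabla z)-(\dot u,\dot z)-(f,z)=\int_{[0,t]\times\overline\Omega}z\dd\mu .
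\end{equation}
Hence $(\dot u,z)$ has bounded variation for each $z\in V$. The weak one-sided limits $\dot u(t\pm)\in L^2(\Omega)$ therefore exist at every $t\in(0,T_*)$, and
\begin{equation}\label{jump}
\big(\dot u(t+)-\dot u(t-),z\big)=\int_{\{t\}\times\overline\Omega}z\dd\mu .
\end{equation}
In particular, $\dot u(t+)=\dot u(t-)$ whenever the contact set at time $t$ has zero Lebesgue measure. Let $E^\pm(t)$ be the energy evaluated with $\dot u(t\pm)$.

\begin{definition}[Conservative solution.]\label{def-cons}
For $\kappa=0$, a weak solution is conservative if
\[
E^-(t)=E^+(t)=E_0+\int_0^t(f,\dot u)\qquad\text{for all }t\in(0,T_*).
\]
\end{definition}

In finite dimensions, this is the law of perfectly elastic impacts. A conservative solution is of course admissible.

\section{Self-similar blisters}\label{sec-blister}

For a given $T>0$ and $t<T$, we use the notation
\[
\tau=T-t,\qquad \sigma=\frac{|x|^2}{8\tau},\qquad \alpha=1-\frac d4,\qquad k=\frac{d\alpha}4 .
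\]
The exponent $\alpha$ is the one for which $\tau^\alpha W(\sigma)$ has constant energy. For any smooth $W$ and any exponent $\lambda$,
\begin{equation}\label{calculus}
\partial_t\big(\tau^\lambda W\big)=\tau^{\lambda-1}(\sigma W'-\lambda W),\qquad
\Delta\big(\tau^\lambda W\big)=\tfrac12\tau^{\lambda-1}\big(\sigma W''+\tfrac d2W'\big).
\end{equation}
With the Bessel function $J_{d/4-1/2}$, let $Y(\sigma)=\sqrt\sigma J_{d/4-1/2}(\sigma)$ and $j=\sigma^{-d/4}Y$. The function $j$ is entire, $j(0)>0$, and
\begin{equation}\label{bessel}
\sigma j''+\tfrac d2j'+\sigma j=0,\qquad Y''+\big(1+k\sigma^{-2}\big)Y=0 .
\end{equation}
Its positive zeros $\sigma_1<\sigma_2<\dots$ are simple. The $n$-th positive zero of a Bessel function increases with the order, for orders above $-1$ \cite[Sect.\,15.6]{Wat}. Comparison with $J_{-1/2}$ thus gives $\sigma_n>(n-\frac12)\pi$.

We fix $n$, abbreviate $\delta=\sigma_n-\sigma$ and $\epsilon=(-1)^{n-1}$, and define
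\begin{equation}\label{profile}
g=\frac4d\big(j'\sin\delta+j\cos\delta\big),\qquad
W_n=\frac\epsilon\alpha\big(j\sin\delta+\sigma g\big)=\frac{\epsilon\,\sigma^\alpha}k\big(Y'\sin\delta+Y\cos\delta\big).
\end{equation}
The $n$-th blister is
\begin{equation}\label{blister}
U_n(t,x)=\begin{cases}c_n\tau^\alpha W_n(\sigma)&\text{if }|x|<s_n(t):=\sqrt{8\sigma_n\tau},\\[2pt]0&\text{otherwise,}\end{cases}
\end{equation}
where $c_n>0$ is a normalizing constant. Its contact force will be of the form
\begin{equation}\label{force}
\langle\mb(t),z\rangle=p(t)\int_{\mathbb S^{d-1}}z(s(t)\omega)\dd\omega .
\end{equation}
For $d=1$, the integral is $z(s(t))+z(-s(t))$, and a ``sphere'' is a pair of points.

\begin{proposition}[Blisters.]\label{prop-blister}
The function $U_n$ is of class $C^2$ on $(-\infty,T)\times\R^d$ and positive for $|x|<s_n(t)$. It solves $\ddot U_n+\Delta^2U_n=\mb$, where $\mb$ is given by \eqref{force} with $s=s_n$ and with $p$ a positive multiple of $\tau^{-\alpha}$. It satisfies, in distributions, the local energy law
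\begin{equation}\label{local}
\partial_t\,\tfrac12\big(\dot u^2+(\Delta u)^2\big)+\operatorname{div}\big(\dot u\,\nabla\Delta u-\Delta u\,\nabla\dot u\big)=0 .
\end{equation}
For a suitable $c_n$, its energy equals $1$ for all $t<T$. As $t\uparrow T$, we have $U_n\to0$ uniformly and $(U_n,\dot U_n)\rightharpoonup0$ in $H^2\times L^2$, while the energy density tends to the Dirac mass at $x=0$.
\end{proposition}

\Proof
By \eqref{bessel}, $\sigma g'=\frac4d\sigma(j''+j)\sin\delta=-2j'\sin\delta$. Differentiating \eqref{profile}, we find $W_n'=\epsilon g$, and then
\begin{equation}\label{W-id}
\alpha W_n-\sigma W_n'=\epsilon j\sin\delta,\qquad \sigma W_n''+\tfrac d2W_n'=2\epsilon j\cos\delta .
\end{equation}
Let $\widetilde U=c_n\tau^\alpha W_n(\sigma)$, without truncation. From \eqref{calculus} and \eqref{W-id},
\begin{equation}\label{psi}
\psi:=\partial_t\widetilde U+\mathrm i\Delta\widetilde U=\mathrm i\epsilon c_ne^{\mathrm i\sigma_n}\,\tau^{-d/4}e^{-\mathrm i\sigma}j(\sigma).
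\end{equation}
By \eqref{calculus} and \eqref{bessel}, $\dot\psi=\mathrm i\Delta\psi$. The real part of this equation is $(\partial_t^2+\Delta^2)\widetilde U=0$.

At $\sigma=\sigma_n$ we have $W_n=W_n'=W_n''=0$ and $\sigma_nW_n'''=2\epsilon j'(\sigma_n)<0$. Hence $U_n\in C^2$, and the only singular part of $\ddot U_n+\Delta^2U_n$ comes from the jump of $\partial_r\Delta U_n$ across $|x|=s_n$. This jump equals $\frac14c_n|j'(\sigma_n)|s_n\tau^{-1-d/4}$. Multiplying it by $s_n^{d-1}$ gives $p$.

To prove positivity, we write $\epsilon Y=\varrho\sin\theta$ and $\epsilon Y'=-\varrho\cos\theta$ with $\varrho>0$ and $\theta(\sigma_n)=0$. Then
\[
\theta'=-1-k\sigma^{-2}\sin^2\theta\qquad\text{and}\qquad W_n=k^{-1}\sigma^\alpha\varrho\sin(\theta-\delta).
\]
So $\theta-\delta$ vanishes at $\sigma_n$ and increases strictly as $\sigma$ decreases. As $Y$ has just $n-1$ zeros in $(0,\sigma_n)$, we have $\theta<n\pi$ there. Letting $\sigma\downarrow0$ in this bound and using the monotonicity, we obtain
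\[
0<\theta-\delta\le n\pi-\sigma_n<\pi/2\qquad\text{on }(0,\sigma_n).
\]
Thus $W_n>0$ on $(0,\sigma_n)$. The same inequalities give $W_n(0)=\epsilon j(0)\sin(\sigma_n)/\alpha>0$.

In the blister, the energy density is $\frac12|\psi|^2=\frac12c_n^2\tau^{-d/2}j(\sigma)^2$. Its integral over $|x|<s_n(t)$ does not depend on $t$. The flux in \eqref{local} is $\operatorname{Im}(\bar\psi\nabla\psi)$. Both the density and the flux vanish on $|x|=s_n(t)$, so \eqref{local} follows from $\dot\psi=\mathrm i\Delta\psi$. The limits as $t\uparrow T$ hold because $\alpha>0$, the energy is bounded, and the supports shrink to the origin.
\QED

From now on, $U_n$ has energy $1$. Any other amount is obtained by multiplying it by a constant.

\section{Weak--strong uniqueness and loss of energy}\label{sec-unique}

Let us compare a weak solution $u$ with a solution $\ub$ whose force has the form \eqref{force}. Formally, the energy of $u-\ub$ changes at the rate $-\langle\mu,\dot\ub\rangle-\langle\mb,\dot u\rangle$. Neither term has a sign, and the second one is not even defined. The remedy is to replace $\partial_t$ by a derivative $\partial_t+b\cdot\nabla$ tangent to the moving contact set. This adds a momentum term to the relative energy. For a fourth-order equation that term is of lower order, and so it does not spoil coercivity, however fast the contact set moves.

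We call $\ub$ a \emph{regular solution on} $[0,T)$, $T<T_*$, if the following holds.
\begin{itemize}
\item[(R1)] $\ub\in C^1([0,T);V)\cap C^2([0,T);L^2(\Omega))\cap C^1([0,T)\times\overline\Omega)$, $\ub\ge\varphi$, and $\ub(t)$ is supported in a fixed compact subset of $\Omega$.
\item[(R2)] $\ddot\ub-2\kappa\Delta\dot\ub+\Delta^2\ub=f+\mb$ with $\mb$ as in \eqref{force}. Here $s:[0,T)\to(0,R)$ is smooth, $p\in C^1([0,T))$ is non-negative and non-decreasing, and $\ub=0$ on $|x|=s(t)$ whenever $p(t)>0$.
\item[(R3)] There is a smooth vector field $b(t,x)$, supported for $x$ in a compact set $K\subset B_R$, with $b(t,s(t)\omega)=\dot s(t)\omega$ for $|\omega|=1$. For each $t_0\in[0,T)$, there are $h,C>0$ such that
\begin{equation}\label{tangent}
\dot\ub+b\cdot\nabla\ub\ge-C(\ub-\varphi)\qquad\text{on }[t_0,t_0+h]\times\overline\Omega .
\end{equation}
\end{itemize}
Since $\ub\ge0$ on $B_R$, we have $\nabla\ub=0$, and hence also $\dot\ub=0$, on the support of $\mb(t)$. Testing (R2) by $\dot\ub$ shows that $\ub$ satisfies \eqref{admissible} with equality.

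\begin{proposition}[Weak--strong uniqueness.]\label{prop-ws}
Let $\kappa\ge0$ and let $\ub$ be a regular solution on $[0,T)$. Every admissible weak solution $u$ with the same load and the same initial data coincides with $\ub$ on $[0,T)$.
\end{proposition}

\Proof
Suppose that $u=\ub$ on $[0,t_0]$ for some $t_0<T$. By the energy equality for $\ub$, the restriction of $u$ to $t\ge t_0$ is an admissible weak solution with the data $(\ub(t_0),\dot\ub(t_0))$. By continuity, it therefore suffices to take $t_0=0$ and to prove $u=\ub$ on the interval $[0,h]$ from \eqref{tangent}. All relations below hold for a.a.\ $t\in(0,h)$, and integrals with respect to $\mu$ are taken over $[0,t]\times\overline\Omega$. We put
\[
w=u-\ub,\quad D=\tfrac12\|\dot w\|^2+\tfrac12a(w,w),\quad Z=\int_{\mathbb S^{d-1}}u(t,s(t)\omega)\dd\omega,\quad P=\langle\mb,u\rangle=pZ .
\]
Note that $Z\ge0$ and $P(0)=0$. Subtracting (R2) from \eqref{weak-t} gives, for $z\in\calU$,
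\begin{equation}\label{w-eq}
(\dot w(t),z(t))+\int_0^ta(w,z)+2\kappa(\nabla\dot w,\nabla z)-(\dot w,\dot z)=\int z\dd\mu-\int_0^t\langle\mb,z\rangle .
\end{equation}

\emph{Step 1: Energy.} The spherical mean of $z\in V$ is locally $H^2$, hence $C^{1,1/2}$, as a function of the radius in $(0,R)$. Thus $\mb\in C^1([0,h];V^*)$, with
\begin{equation}\label{mu-dot}
\langle\dot\mb,u\rangle=\dot pZ+\langle\mb,b\cdot\nabla u\rangle .
\end{equation}
The functional $a(\ub,\cdot)-\mb$ belongs to $C^1([0,h];V^*)$. By (R2), it is also represented by the function $f-\ddot\ub+2\kappa\Delta\dot\ub\in C([0,h];L^2(\Omega))$. Mollifying $u$ in time, we obtain the product rule
\[
\frac{\mathrm d}{\mathrm dt}\big(a(\ub,u)-P\big)=a(\dot\ub,u)-\langle\dot\mb,u\rangle+(f-\ddot\ub,\dot u)-2\kappa(\nabla\dot\ub,\nabla\dot u).
\]
We integrate it and add \eqref{weak-t} with $z=\dot\ub$. This gives
\[
(\dot u,\dot\ub)+a(u,\ub)-P=2E_0+\int\dot\ub\dd\mu+\int_0^t(f,\dot u+\dot\ub)-\langle\dot\mb,u\rangle-4\kappa(\nabla\dot u,\nabla\dot\ub).
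\]
Subtracting this from the sum of the energy inequalities for $u$ and $\ub$, we get
\begin{equation}\label{step1}
D+P+2\kappa\int_0^t\|\nabla\dot w\|^2\le-\int\dot\ub\dd\mu+\int_0^t\langle\dot\mb,u\rangle .
\end{equation}

\emph{Step 2: Momentum.} We first note that, if $z\in H^2(B_r(x))$ is non-negative and $z(x)=0$, then
\begin{equation}\label{flat}
\sup_{B_r(x)}z\le Cr^{2-d/2}\|\nabla^2z\|_{L^2(B_r(x))} .
\end{equation}
Indeed, by the Poincar\'e and Sobolev inequalities, there is an affine function $\ell$ such that $m:=\sup_{B_r(x)}|z-\ell|$ obeys this bound. Since $\ell(x)\le m$ and $\ell\ge-m$ on the ball, $r|\nabla\ell|\le2m$. Hence $z\le4m$.

Let $M=b\cdot\nabla+\frac12\operatorname{div}b$, which is skew-symmetric in $L^2$. Let $\Pi$ be the convolution in $x$ with a standard even mollifier of radius $\varepsilon<\frac13\operatorname{dist}(K,\partial B_R)$. We take $z=\Pi M\Pi w$ in \eqref{w-eq}. Then
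\[
(\dot w,z)=(\Pi\dot w,M\Pi w),\quad (\dot w,\dot z)=(\Pi\dot w,\dot M\Pi w),\quad a(w,z)=(\Delta\Pi w,[\Delta,M]\Pi w).
\]
The commutator $[\Delta,M]$ is of second order. The left-hand side of \eqref{w-eq} thus converges as $\varepsilon\to0$ to $(\dot w,Mw)-\int_0^tQ$, where
\begin{equation}\label{Q}
\begin{split}
Q&=(\dot w,\dot Mw)-(\Delta w,[\Delta,M]w)-2\kappa(\nabla\dot w,\nabla Mw)\\
&\le C\big(\|\dot w\|^2+\|w\|_{H^2}^2\big)+2\kappa\|\nabla\dot w\|^2 .
\end{split}
\end{equation}
On the right-hand side, let $(t,x)$ be a contact point of $u$ with $\operatorname{dist}(x,K)\le\varepsilon$; at all other contact points $\Pi M\Pi u=0$. By \eqref{flat} and $d\le2$,
\[
|\Pi M\Pi u(t,x)|\le\frac C\varepsilon\sup_{B_{2\varepsilon}(x)}u(t,\cdot)\le C\|\nabla^2u(t)\|_{L^2(B_{2\varepsilon}(x))} .
\]
This is bounded uniformly and tends to zero for each $(t,x)$. By dominated convergence, $\int\Pi M\Pi u\dd\mu\to0$. Moreover, $\Pi M\Pi\ub\to M\ub$ uniformly. Finally, $z(t)\to Mw(t)$ boundedly in $H^1$, so that $\langle\mb,z\rangle\to\langle\mb,Mw\rangle=\langle\mb,Mu\rangle$. We arrive at
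\begin{equation}\label{step2}
(\dot w,Mw)=-\int M\ub\dd\mu+\int_0^tQ-\langle\mb,Mu\rangle .
\end{equation}

\emph{Step 3: Cancellation of the contact terms.} We take $z=w$ in \eqref{w-eq}. Since $w=\varphi-\ub$ on the support of $\mu$ and $\langle\mb,w\rangle=P\ge0$,
\begin{equation}\label{step3}
(\dot w,w)\le\int_0^t\|\dot w\|^2-\int(\ub-\varphi)\dd\mu .
\end{equation}
Now we add \eqref{step1}, \eqref{step2}, and \eqref{step3} multiplied by a large constant $L$. The terms containing $\mu$ sum up to
\[
-\int\big(\dot\ub+M\ub+L(\ub-\varphi)\big)\dd\mu .
\]
This is non-positive by \eqref{tangent}, because $\varphi=0$ on $K$. By \eqref{mu-dot}, the terms containing $\mb$ give
\[
\langle\dot\mb,u\rangle-\langle\mb,Mu\rangle=\dot pZ-\tfrac12\langle\mb,u\operatorname{div}b\rangle\le\dot pZ+CP .
\]
The last term in \eqref{Q} is absorbed by the left-hand side of \eqref{step1}. We still add the identity $L'\|w\|^2=2L'\int_0^t(w,\dot w)$. For $L'$ large, the interpolation of $H^1$ between $L^2$ and $H^2$ gives
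\[
H:=D+(\dot w,Mw+Lw)+L'\|w\|^2\ge c\big(\|\dot w\|^2+\|w\|_{H^2}^2\big)
\]
with $c>0$. Altogether,
\begin{equation}\label{rel}
H(t)+P(t)\le G(t):=\int_0^tC(H+P)+\dot pZ .
\end{equation}

\emph{Step 4: Conclusion.} We have $\dot p=0$ a.e.\ on $\{p=0\}$. On $\{p>0\}$, the function $\ub$ vanishes on the sphere, so that $Z\le C\|w\|_{H^2}\le C\sqrt G$. Hence $\dot G\le CG+C\dot p\sqrt G$, which yields
\begin{equation}\label{Gp}
G(t)\le C\big(p(t)-p(0)\big)^2 .
\end{equation}
In particular, $G=0$ on $\{p=0\}$. On the interval $\{p>0\}$, we also have $pZ\le G$ and thus $\dot G\le(C+\dot p/p)G$. So $e^{-Ct}G/p$ is non-increasing there. By \eqref{Gp}, it tends to zero at the left end of this interval. Therefore $G=0$ and $w=0$.
\QED

From now on, $T\in(0,T_*)$ is any time with $8\sigma_1T<R^2$, and $s=s_1$. We choose $\xi\in C_c^\infty(B_R)$ equal to $1$ near $\overline B_{s(0)}$ and put
\begin{equation}\label{b}
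b(t,x)=-\frac{\xi(x)\,x}{2\tau},\qquad X=\partial_t+b\cdot\nabla .
\end{equation}
Then $b=\dot s\omega$ at $x=s\omega$, and $X\sigma=0$ where $\xi=1$.

\begin{theorem}[Loss of energy without load.]\label{thm-free}
Let $\kappa=0$, $f=0$, and $(u_0,v_0)=(U_1(0),\dot U_1(0))$, so that $E_0=1$.
\begin{itemize}
\item[(i)] Every admissible weak solution equals $U_1$ on $[0,T)$ and has $u(T)=0$ and $E^-(T)=0$. In particular, there is no conservative solution.
\item[(ii)] The extension of $U_1$ by zero for $t\ge T$ is an admissible weak solution.
\item[(iii)] If $8\sigma_m(T_*-T)<R^2$, there are at least $m$ different weak solutions which satisfy the local energy law \eqref{local} in $(0,T_*)\times\Omega$ and have $E(t)=1$ for all $t\ne T$.
\end{itemize}
\end{theorem}

\Proof
By Proposition~\ref{prop-blister}, $U_1$ satisfies (R1) and (R2); note that $\tau^{-\alpha}$ increases with $t$. Since $XU_1=-\alpha U_1/\tau$, it satisfies (R3) as well. Propositions~\ref{prop-ws} and \ref{prop-blister} now give (i).

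The force $\mb$ has finite total mass because $\alpha<1$. Moreover, $(\dot U_1(t),z(t))\to0$ as $t\uparrow T$ for each $z\in\calU$. So no term arises in \eqref{weak} at $t=T$, and (ii) follows.

For (iii), we continue $U_1$ by $u(T)=0$ and by the growing blister $u(t)=U_n(2T-t)$ for $t>T$, with $n\in\{1,\dots,m\}$. The same argument shows that this is a weak solution. The energy density tends to the same Dirac mass from both sides of $T$, and the $L^1(\Omega)$-norm of the flux is $O(|t-T|^{-1/2})$. Hence \eqref{local} holds across $t=T$.
\QED

Assertion (iii) shows that the uniqueness theorem for strings \cite{Sch80} has no counterpart for beams and plates. In this example, the data are only piecewise smooth, and the body rests on the obstacle outside the blister. The next theorem removes both features at the price of a smooth load.

\begin{theorem}[Loss of energy for smooth data.]\label{thm-smooth}
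Let $\kappa=0$ and $v_0=0$. There are $u_0\in C_c^\infty(\Omega)$ with $u_0>\varphi$ on $\overline\Omega$ and $f\in C^\infty([0,T_*]\times\overline\Omega)$ with the following properties. Admissible weak solutions exist, and they all coincide on $[0,T]$. Their contact set is contained in $\{|x|=s(t)\}$ for $t<T$ and equals $\{0\}$ for $t=T$. Their velocity is weakly continuous at $T$, and
\begin{equation}\label{loss}
E^-(T)=E^+(T)=E_0+\int_0^T(f,\dot u)\dd t-1 .
\end{equation}
In particular, there is no conservative solution.
\end{theorem}

\Proof
We fix $0<t_1<t_2<T$ and three smooth functions with values in $[0,1]$:
\begin{itemize}
\item $\chi(t)$, non-decreasing, with $\chi=0$ for $t\le t_1$ and $\chi=1$ for $t\ge t_2$;
\item $\gamma(t)$, with $\gamma=1$ near $0$, $\gamma>0$ on $[0,t_1)$, and $\gamma=0$ for $t\ge t_1$;
\item $\zeta\in C_c^\infty(\Omega)$, with $\zeta=1$ on $\overline B_R$.
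\end{itemize}
Let $\mathcal L=\partial_t^2+\Delta^2$ and $y=|x|-s(t)$, and let $\widetilde U$ be the untruncated $U_1$. The function
\[
\mathcal L(\chi\widetilde U)=2\dot\chi\,\partial_t\widetilde U+\ddot\chi\,\widetilde U
\]
is smooth and vanishes for $t\notin[t_1,t_2]$. On radial functions, in the variables $(t,y)$, the operator $\mathcal L$ equals $\partial_y^4$ plus terms of order at most three in $\partial_y$. We look for a radial $N$ such that $N=O(y^4)$ and $\mathcal L(\chi\widetilde U+N)$ vanishes to infinite order at $y=0$. These conditions determine $\partial_y^lN(t,0)$, $l\ge4$, recursively as smooth functions supported in $[t_1,t_2]$. By Borel's lemma \cite[Thm.\,1.2.6]{Hor}, there is a smooth $N$ with these derivatives, supported in $\{t_1\le t\le t_2,\ |y|\le s(t_2)/2\}$.

With the polynomial $q=|x|^2-8\sigma_1(T-t)$ and a constant $\Lambda>0$, we put
\[
S=\zeta\big(\gamma+\Lambda(1-\gamma)q^2\big),\qquad
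\ub=\begin{cases}\chi U_1+N1_{\{y<0\}}+S&\text{for }t<T,\\ S&\text{for }t\ge T.\end{cases}
\]
Since $|N|\le Cq^2$, we can choose $\Lambda$ so that $\ub\ge q^2$ on $[t_1,T_*]\times\overline B_R$. Then $\ub>\varphi$ everywhere except on $\{q=0,\ t\ge t_1\}$, where $\ub=\varphi=0$. For $t<T$,
\[
\mathcal L\ub=f+\chi\mb,\qquad f:=\mathcal LS+1_{\{y<0\}}\mathcal L(\chi\widetilde U+N),
\]
where $\mb$ is the force of $U_1$. The last term in $f$ is smooth and vanishes for $t\notin[t_1,t_2]$. So $f$ is smooth on $[0,T_*]\times\overline\Omega$. The initial data of $\ub$ are $u_0=\zeta$ and $v_0=0$.

Conditions (R1) and (R2) hold, with the non-decreasing amplitude $\chi p$. For $t_0<t_1$, inequality \eqref{tangent} is trivial, because the gap $\ub-\varphi$ is positive. For $t_0\ge t_1$, it has to be checked only near the sphere $y=0$. There $Xq=-q/\tau$, while $X(\chi U_1)$ and $XN$ are $O(|y|^3)$. Hence $|X\ub|\le Cq^2\le C\ub$, and (R3) holds. By Proposition~\ref{prop-ws}, every admissible weak solution equals $\ub$ on $[0,T]$.

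At time $T$, we have $\ub=\Lambda\zeta|x|^4$, so the contact set is $\{0\}$. By \eqref{jump}, $\dot u(T+)=\dot u(T-)=\dot S(T)$. As $t\uparrow T$, the weak convergence $(U_1,\dot U_1)\rightharpoonup0$ shows that the energy of $\ub=U_1+S$ tends to $1$ plus the energy of $S$ at time $T$. Together with the energy equality on $[0,T)$, this gives \eqref{loss}. Finally, $\ub$ itself is an admissible weak solution on $[0,T_*]$, by the argument for Theorem~\ref{thm-free}(ii).
\QED

\begin{remark}[{\sl Conservation at almost every instant}]\label{rem-ae}\upshape
One may weaken Definition~\ref{def-cons} by requiring the balance only for a.a.\ $t$. By \eqref{loss}, such a solution of the problem in Theorem~\ref{thm-smooth} must gain the energy $1$ immediately after $T$. Regarded as a solution starting from its own state at time $T$, it then violates even the energy inequality. Consequently, there is no class of weak solutions which covers all data, balances the energy for a.a.\ $t$, and is stable under restarting. A single trajectory may nevertheless regain the energy in this way, as in Theorem~\ref{thm-free}(iii). We do not decide whether such a trajectory exists for all data and every fixed obstacle.
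\end{remark}

\begin{remark}[{\sl A receding obstacle}]\upshape
The recovery of energy can be excluded if the obstacle is allowed to move. In Theorem~\ref{thm-smooth}, let us replace $\varphi$ by the continuous function $\varphi-(t-T)_+^{1/4}$, keeping Definition~\ref{def-weak}. Nothing changes up to time $T$, and the velocity still has no jump at $T$. By \eqref{holder}, there is no contact for small $t-T>0$. Uniqueness for the linear equation gives $u=S$ there, and then up to $T_*$, because $S$ stays above the obstacle. So the admissible weak solution is unique, and its energy is short of the balance by $1$ for \emph{all} $t\ge T$. The obstacle does no work, since it moves only when no force acts on it.
\end{remark}

\section{Consequences for particular approximations}\label{sec-approx}

We now consider two usual ways of approximating \eqref{IBVP}. The first one conserves energy exactly. The second one dissipates it at a rate which formally tends to zero.

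\subsection{Penalization}

Let $u_\varepsilon$ solve \eqref{IBVP1} with $\mu_\varepsilon=(\varphi-u_\varepsilon)_+/\varepsilon$, as in \cite{AS07}. The nonlinearity is Lipschitz continuous on $L^2(\Omega)$. So there is a unique solution $u_\varepsilon\in C([0,T_*];V)\cap C^1([0,T_*];L^2(\Omega))$, and for all $t$
\begin{equation}\label{pen}
E_\varepsilon(t):=\tfrac12\|\dot u_\varepsilon\|^2+\tfrac12a(u_\varepsilon,u_\varepsilon)+\tfrac1{2\varepsilon}\|(\varphi-u_\varepsilon)_+\|^2=E_0+\int_0^t(f,\dot u_\varepsilon).
\end{equation}

\begin{proposition}[Failure of strong convergence.]\label{prop-pen}
For the data of Theorem~\ref{thm-smooth}, the whole family $u_\varepsilon$ converges to $\ub$ uniformly on $[0,T]\times\overline\Omega$, but $E_\varepsilon(T)\to E^\pm(T)+1$. Moreover, let $(u_h,v_h)$ be any function on $[0,T]$ with relatively compact range in $V\times L^2(\Omega)$. Then
\begin{equation}\label{no-uniform}
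\liminf_{t\uparrow T}\Big(\tfrac12\|v_h-\dot\ub\|^2+\tfrac12a(u_h-\ub,u_h-\ub)\Big)\ge1 .
\end{equation}
\end{proposition}

\Proof
By \eqref{pen}, $u_\varepsilon$ is bounded in $\calU$. The test by $\zeta-u_\varepsilon$ bounds $\iint\mu_\varepsilon(\zeta-u_\varepsilon)$. Since $\zeta-u_\varepsilon\ge\min(\zeta-\varphi)>0$ where $\mu_\varepsilon\ne0$, the forces $\mu_\varepsilon$ are bounded in $L^1$. Along a subsequence, $u_\varepsilon\to u$ uniformly and weakly* in $\calU$, and $\mu_\varepsilon\to\mu$ weakly* as measures. By \eqref{pen}, $u\ge\varphi$. By the uniform convergence, $\mu$ vanishes on $\{u>\varphi\}$. The identity \eqref{weak} passes to the limit, and \eqref{admissible} follows by lower semicontinuity. Hence $u=\ub$ on $[0,T]$ by Theorem~\ref{thm-smooth}, whatever the subsequence. The limit of $E_\varepsilon(T)$ is read off from \eqref{pen} and \eqref{loss}.

For \eqref{no-uniform}, we write $\ub=U_1+S$ near $T$ and expand the squares. The mixed terms pair $(U_1,\dot U_1)\rightharpoonup0$ with elements of a compact set, so they tend to zero. The energy of $U_1$ is $1$, and the remaining term is non-negative.
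\QED

Inequality \eqref{no-uniform} applies to $(u_\varepsilon,\dot u_\varepsilon)$ and to the piecewise affine or piecewise constant interpolants of any time-stepping method. Thus no such method converges uniformly in time in the energy norm, although the data are smooth. Also, no method can have a conservative solution as its limit. In this sense, both parts of the question in \cite{AS05} have a negative answer. Proposition~\ref{prop-pen} does not say whether the limit of $u_\varepsilon$ regains the energy after $T$.

\subsection{Vanishing structural damping}\label{sec-damp}

In the limit of vanishing damping, we obtain a loss on a whole time interval, with the fixed obstacle \eqref{obstacle} and without load.

\begin{proposition}[Anomalous dissipation.]
Let $f=0$. For all small $\kappa>0$ there are initial data, converging strongly in $V\times L^2(\Omega)$ as $\kappa\to0$ to those of Theorem~\ref{thm-free}, for which the admissible weak solution $u_\kappa$ is unique. It vanishes for $t\ge T$, and
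\[
\lim_{\kappa\to0}\,2\kappa\int_0^T\|\nabla\dot u_\kappa\|^2\dd t=1 .
\]
The functions $u_\kappa$ converge in $L^2(0,T_*;V)$ to the solution from Theorem~\ref{thm-free}(ii).
\end{proposition}

\Proof
For $\beta=\kappa+\mathrm i\sqrt{1-\kappa^2}$, the damped operator equals $(\partial_t-\bar\beta\Delta)(\partial_t-\beta\Delta)$. For a real exponent $\lambda$, we consider the Kummer functions
\[
\Phi(\sigma)={}_1F_1\big({-\lambda};\tfrac d2;2\sigma/\beta\big),\qquad F(\sigma)={}_1F_1\big(1-\lambda;\tfrac d2;2\sigma/\beta\big).
\]
Their power series show that $\lambda\Phi-\sigma\Phi'=\lambda F$. By \eqref{calculus} and Kummer's equation, $z=\tau^\lambda\Phi(\sigma)$ satisfies
\[
\dot z=\beta\Delta z=-\lambda\tau^{\lambda-1}F(\sigma).
\]
So $\operatorname{Re}(Az)$ solves the damped equation for every $A\in\mathbb C$.

Suppose that $F(\sigma_*)=0$ for some $\sigma_*>0$. At $\sigma_*$ we then have $\Delta z=0$ and $\sigma_*\Phi'=\lambda\Phi$. Also $\Phi(\sigma_*)\ne0$, since otherwise $\Phi$ would have zero Cauchy data. For $A=\mathrm ic\,\overline{\Phi(\sigma_*)}$ with $c$ real, the profile $W=\operatorname{Re}(A\Phi)$ therefore satisfies $W=W'=W''=0$ at $\sigma_*$.

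It remains to solve one complex equation, $F(\sigma_*)=0$, for the two real unknowns $(\sigma_*,\lambda)$. For $\kappa=0$, the function $j_\lambda=e^{\mathrm i\sigma}F$ satisfies
\[
\sigma j_\lambda''+\tfrac d2j_\lambda'+\sigma j_\lambda=2\mathrm i(\lambda-\alpha)j_\lambda,\qquad j_\lambda(0)=1 .
\]
Hence $j_\alpha=j/j(0)$, and $(\sigma_1,\alpha)$ is a solution. We differentiate this equation with respect to $\lambda$ at $\alpha$, multiply by $\sigma^{d/2-1}j_\alpha$, and integrate. This gives
\[
-\sigma_1^{d/2}\,j_\alpha'(\sigma_1)\,\partial_\lambda j_\lambda(\sigma_1)\big|_{\lambda=\alpha}=2\mathrm i\int_0^{\sigma_1}\sigma^{d/2-1}j_\alpha^2\dd\sigma .
\]
So the derivative with respect to $\lambda$ is purely imaginary and non-zero, while $j_\alpha'(\sigma_1)$ is real and non-zero. The implicit function theorem provides a smooth branch $(\sigma_*(\kappa),\lambda(\kappa))$ through $(\sigma_1,\alpha)$.

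For $\kappa=0$, choose $A$ so that $A\dot z$ is the function $\psi$ from \eqref{psi} with $n=1$. Then $\operatorname{Re}(Az)$ and $\widetilde U$ have the same time derivative. Their profiles thus differ by a multiple of $\sigma^\alpha$, which must vanish by smoothness at $\sigma=0$. So $W=c_1W_1$. In particular, $W(\sigma_1)=0$, and $A$ has the above form for some real $c$. We keep this $c$ for $\kappa>0$. The quotient $W(\sigma)/(\sigma_*-\sigma)^3$ is continuous in $(\sigma,\kappa)$. For $\kappa=0$ it is positive on $[0,\sigma_*]$, and so it remains positive for small $\kappa$.

Let $u_\kappa=\tau^\lambda W(\sigma)$ for $\sigma<\sigma_*$ and $t<T$, and $u_\kappa=0$ otherwise. As in Proposition~\ref{prop-blister}, its force has the form \eqref{force}, with $p$ a positive multiple of $\tau^{\lambda+d/2-2}$. For small $\kappa$, this exponent lies in $(-1,0)$ and the blister lies in $\{\xi=1\}$. With $b$ from \eqref{b}, $u_\kappa$ is a regular solution on $[0,T)$.

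Its energy is $E(t)=E(0)(\tau/T)^{2(\lambda-\alpha)}$. For $\kappa>0$, it is strictly decreasing by the energy equality, and therefore $\lambda>\alpha$. Thus $E(t)\to0$ as $t\uparrow T$, and
\[
2\kappa\int_0^T\|\nabla\dot u_\kappa\|^2\dd t=E(0).
\]
As in Theorem~\ref{thm-free}(ii), $u_\kappa$ is an admissible weak solution on $[0,T_*]$. Any other one coincides with it on $[0,T]$ by Proposition~\ref{prop-ws}, and then has zero energy for $t>T$ by \eqref{admissible}. This proves uniqueness. The asserted limits follow from the continuity of $(W,\sigma_*,\lambda)$ in $\kappa$ and from dominated convergence.
\QED

\end{document}
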